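\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{defi}[lemma]{Definition}

\title{Vortex dipoles, pensive billiards, and a short proof of the limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and complete proof of the result of Drivas, Glukhovskiy and Khesin that a point vortex dipole of vanishing width in a smooth simply connected domain moves as a pensive billiard. The same argument yields the fission and fusion rules at the wall, and the silver ratio that separates merging from passing. It uses no matching of asymptotic regimes and no comparison with half-plane solutions. Instead it rests on a formula for the energy, a Lipschitz bound for the difference of the two conformal radii, and one monotone function.
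\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In a \emph{pensive billiard} the ball slides along the wall before it is reflected, and the length of the slide is a prescribed function of the angle of incidence. Drivas, Glukhovskiy and Khesin \cite{DGK} introduced these systems, which include Bialy's puck billiard \cite{Bialy}. Their principal result is that such a billiard occurs in ideal hydrodynamics. A narrow vortex dipole crosses a domain of perimeter $2L$ along a chord and breaks up at the wall. The two vortices run around the boundary in opposite senses and recombine on meeting. In the limit of zero width the reflection point is displaced by
\begin{equation}\label{delay}
\ell(p)=L\Big(1-\frac{p}{\sqrt{1+p^2}}\Big),
\end{equation}
where $p$ is the cosine of the angle of incidence. This limit, together with the fission--fusion rules behind it, is the theorem that we prove here.

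The derivation in \cite[\S\S4.2--4.3]{DGK} joins three approximations. It uses a free dipole in the interior, the half-plane problem near an impact, and the one-vortex asymptotics of Flucher and Gustafsson \cite{FG} along the wall. The half-plane problem is itself divided into three regions, and the passage to a curved wall is argued briefly. F\'ejoz and Wang \cite[Theorem 9.7]{FW} recently obtained the reflection law at leading order in finitely connected domains; they state that they do not estimate the error terms. We know of no other derivation.

Our proof works with one form of the equations, valid in the whole domain. The conformal radii of the domain at the two vortices differ by an amount of the order of the width. We show that this difference, divided by the width, is Lipschitz in time, uniformly as the width tends to zero. This gives compactness. It also carries the angle of incidence through an impact, by continuity alone. What remains is to rule out that the limiting dipole sticks to the wall or bounces off without splitting, and a monotone function does this. No solution has to be followed through the impact.

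Several ingredients are borrowed. The expression of the vortex Hamiltonian through a Riemann map is classical \cite{Lin,Gus}. In the half-plane, our energy formula and the conservation of the difference of heights are the starting point of \cite[\S4.3]{DGK}; see also \cite{Yang,KW}. The use of symmetry to show that the regular part of the energy hardly affects a dipole goes back to Boatto and Koiller \cite{BK}. The threshold $3+2\sqrt2$ already occurs in Love's study of leapfrogging \cite{Love}. The Lipschitz bound and the monotone function are, as far as we know, new. The note is arranged as follows.

In Section \ref{sect:pensive} we recall pensive billiards, and obtain their area preservation, generating function and variational principle from a single identity.

In Section \ref{sect:vortex} we state and prove the limit theorem. The proof does not use the identity just mentioned, or any result of \cite{DGK,FG,FW}.

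In Section \ref{sect:silver} we discuss the silver ratio and settle the threshold case in the half-plane, where the statements of \cite{DGK} need a correction. The results of \cite{DGK} on twist maps, pucks, leapfrogging and outer billiards are separate matters and are not revisited.

\section{Pensive billiards}\label{sect:pensive}

\subsection{Definition of the map}
We identify $\R^2$ with $\C$ and denote the Euclidean scalar product by a dot. Let $D$ be the domain enclosed by a $C^\infty$ simple closed curve $\gamma$ of length $2L$, parametrized counterclockwise by arc length. Let $T$ be the unit tangent and $N=iT$ the inward normal. A pair $(s,p)$ with $|p|<1$ stands for the ray leaving $\gamma(s)$ with velocity $pT+\sqrt{1-p^2}\,N$.

\begin{defi}[\cite{DGK}]
Fix a smooth \emph{delay function} $\ell$ on $(-1,1)$. Suppose that the ray $(s,p)$, with velocity $v$, next meets $\gamma$ at $\gamma(s')$, and does so transversally. Put $P=v\cdot\gamma'(s')$ and $S=s'+\ell(P)$. The \emph{pensive billiard map} is $\mathsf{PB}(s,p)=(S,P)$.
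\end{defi}

Transversality is automatic if $D$ is convex.

\subsection{Variational principle and area preservation}
Let $V(p)=\int_0^p q\,\ell'(q)\,dq$. The following proposition collects Theorems 2.3 and 2.5 and Proposition 2.10 of \cite{DGK}. We prove all three by the usual first variation of length, cf.\ \cite{Tab}.

\begin{prop}
The map $\mathsf{PB}$ preserves $dp\wedge ds$. Where $\partial S/\partial p\neq0$, the quantity $|\gamma(s')-\gamma(s)|+V(P)$, viewed as a function of $(s,S)$, is a generating function. A trajectory from $A\in D$ to $B\in D$ with one impact is a critical point of $s'\mapsto|\gamma(s')-A|+V(P)+|B-\gamma(S)|$.
\end{prop}

\begin{proof}
For a point $A\ne\gamma(s')$ let $v$ be the unit vector from $A$ towards $\gamma(s')$. Define $P$ and $S$ as above and put $W=|\gamma(s')-A|+V(P)$. Since $dV(P)=P\,d\ell(P)$,
\[
dW=P\,ds'-v\cdot dA+P\,d\ell(P)=P\,dS-v\cdot dA .
\]
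For $A=\gamma(s)$ this reads $dW=P\,dS-p\,ds$. This is the second claim, and its exterior derivative is the first. For fixed $A$ and $B$ it gives $d(W+|B-\gamma(S)|)=(P-v'\cdot\gamma'(S))\,dS$, where $v'$ is the unit vector from $\gamma(S)$ towards $B$. The reflection law makes this zero.
\end{proof}

\section{The vortex billiard as a limit of dipoles}\label{sect:vortex}

From now on $D$ is either a bounded domain as above, not necessarily convex, or the upper half-plane, with $\gamma=\R$, $T=1$ and $N=i$.

\subsection{Kirchhoff's equations and the energy of a dipole}
Let $G$ be the Dirichlet Green function of $D$. Define the \emph{conformal radius} $r$ by
\[
\log r(z)=\lim_{z'\to z}\big(2\pi G(z,z')+\log|z-z'|\big).
\]
A subscript $\pm$ on a function on $D$ will mean evaluation at $z_\pm$. Two vortices $z_\pm$ with circulations $\pm\Gamma$ obey Kirchhoff's equations
\begin{equation}\label{kirchhoff}
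\pm\Gamma\dot z_\pm=-i\nabla_{z_\pm}H,\qquad H=-\frac{\Gamma^2}{4\pi}\log K,\qquad K=\frac{e^{4\pi G(z_+,z_-)}}{r_+r_-}.
\end{equation}
In particular $K$ is conserved.

We need one outside fact, the Kellogg--Warschawski theorem \cite[Theorems 3.5 and 3.6]{Pom}: a conformal map of the unit disk onto a domain bounded by a $C^\infty$ simple closed curve extends to a $C^\infty$ diffeomorphism of the closures.

\begin{lemma}\label{lem:energy}
The function $r$ is smooth on $\overline D$ and positive in $D$. On $\gamma$ it satisfies $r=0$ and $\nabla r=2N$. Moreover, with a constant $C$ depending only on $D$,
\begin{equation}\label{energy}
K=\frac1{|z_+-z_-|^2}+\frac1{r_+r_-}+F,\qquad |F|\le C,\qquad|\nabla F|\le\frac{C}{|z_+-z_-|}.
\end{equation}
In the half-plane $r=2\operatorname{Im}z$ and $F=0$.
\end{lemma}

\begin{proof}
In the half-plane $e^{4\pi G}=|z_+-\bar z_-|^2/|z_+-z_-|^2$. Hence $r=2\operatorname{Im}z$, and it remains to note that $|z_+-\bar z_-|^2=|z_+-z_-|^2+r_+r_-$.

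For bounded $D$ let $f$ map $D$ conformally onto the unit disk. Then
\[
e^{4\pi G}=\frac{|1-f_+\bar f_-|^2}{|f_+-f_-|^2}=1+\frac{(1-|f_+|^2)(1-|f_-|^2)}{|f_+-f_-|^2},\qquad r=\frac{1-|f|^2}{|f'|}.
\]
The properties of $r$ follow, because the derivative of $|f|$ along $N$ is $-|f'|$. With $g=f^{-1}$ we also get
\[
K=\frac1{r_+r_-}+\frac{Q(f_+,f_-)}{|z_+-z_-|^2},\qquad
Q(\zeta,\xi)=\frac{\big|\int_0^1g'(\xi+\tau(\zeta-\xi))\,d\tau\big|^2}{|g'(\zeta)g'(\xi)|}.
\]
The function $Q$ is smooth on the closed bidisk, symmetric, and equal to $1$ on the diagonal. Its gradient therefore vanishes on the diagonal, so $Q-1=O(|\zeta-\xi|^2)$ and $\nabla Q=O(|\zeta-\xi|)$. As $f$ is Lipschitz, $F=(Q(f_+,f_-)-1)/|z_+-z_-|^2$ obeys the stated bounds.
\end{proof}

We extend $N$ and $T$ to $\overline D$ by setting $N=\frac12\nabla r$ and $T=-iN$. Both fields are bounded and Lipschitz.

\subsection{Fission--fusion rules and the limit theorem}
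For $p\in\R$ put
\[
v_\pm(p)=\sqrt{1+p^2}\mp p,\qquad\text{so that}\qquad v_+v_-=1 .
\]

\begin{defi}\label{def:motion}
A \emph{vortex billiard motion} is a continuous path $(Z_+(t),Z_-(t))$ in $\overline D\times\overline D$ made of pieces of two kinds.
\begin{itemize}
\item In a \emph{flight}, $Z_+=Z_-$ moves inside $D$ with a constant unit velocity $v$.
\item In a \emph{slide} with parameter $p$, the points are distinct, lie on $\gamma$, and $\dot Z_\pm=\pm v_\pm(p)\,T(Z_\pm)$.
\end{itemize}
A piece ends at a \emph{contact}, that is, when $Z_+=Z_-\in\gamma$. At the end of a flight put $p=v\cdot T$. The next piece is given by three rules.
\begin{itemize}
\item \emph{Fission.} A flight with $|p|<1$ is followed by the slide with parameter $p$.
\item \emph{Fusion.} A slide with $|p|<1$ is followed by the flight with velocity $pT+\sqrt{1-p^2}\,N$.
\item \emph{Passing.} A slide with $|p|>1$ is followed by the slide with the same parameter.
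\end{itemize}
A contact with $|p|=1$ is called \emph{grazing}, and the motion is not continued past it.
\end{defi}

In a bounded domain a slide from one contact to the next lasts $2L/(v_++v_-)=L/\sqrt{1+p^2}$. In the half-plane there is at most one contact. So contacts do not accumulate, and the first piece determines the motion.

\begin{theorem}\label{thm:main}
Let $z_\pm=z_\pm^\ve(t)$ be vortices with circulations $\pm2\pi\ve$. Suppose that, at $t=0$, one of the following holds as $\ve\to0$:
\begin{itemize}
\item[(F)] $z_\pm\to Z_+=Z_-\in D$ and $(z_+-z_-)/\ve\to iv$, where $|v|=1$;
\item[(S)] $z_\pm\to Z_\pm\in\gamma$, where $Z_+\ne Z_-$, and $\dist(z_\pm,\gamma)/\ve\to1/(2v_\pm(p))$ for some $p\in\R$.
\end{itemize}
Let $Z_\pm(t)$ be the vortex billiard motion that starts with the corresponding flight or slide. Then $z_\pm(t)\to Z_\pm(t)$ uniformly on every interval $[0,t_1]$ free of grazing contacts. Moreover {\rm(F)} holds at all times of flight and {\rm(S)} at all times of sliding in that interval, with the current values of $v$ and $p$.
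\end{theorem}

Multiplying both circulations by a positive constant only changes the unit of time, so the factor $2\pi$ is no restriction.

\begin{cor}\label{cor:pensive}
In a bounded domain, a dipole satisfying {\rm(F)} converges to a trajectory of the pensive billiard with delay function \eqref{delay}, for as long as that trajectory is defined. If $D$ is convex, this means for all $t\ge0$.
\end{cor}

\begin{proof}
After a fission the slide lasts $L/\sqrt{1+p^2}$, during which $Z_+$ advances by $v_+L/\sqrt{1+p^2}=\ell(p)$. The next flight leaves with the same $p$.
\end{proof}

\subsection{Proof of the limit theorem}
We use the notation
\[
a=\frac{\ve^2}{|z_+-z_-|^2},\qquad b=\frac{\ve^2}{r_+r_-},\qquad u=\frac{z_+-z_-}{|z_+-z_-|},\qquad h_\pm=\frac{r_\pm}{\ve},\qquad m=\frac{h_+-h_-}2 .
\]
Thus $a$ measures the interaction of the vortices with each other, and $b$ their interaction with the wall.

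\medskip
\noindent\textbf{Step 1} (compactness).
The quantity $E=\ve^2K$ is constant in time, and $a+b=E+O(\ve^2)$ by \eqref{energy}. At $t=0$ the pair $(a,b)$ tends to $(1,0)$ in case (F). It tends to $(0,1)$ in case (S), since $r/\dist(\cdot,\gamma)\to2$ at the boundary. Hence
\begin{equation}\label{ab}
E\to1,\qquad a+b\to1\quad\text{uniformly in }t .
\end{equation}
In particular $a,b\le2$ for small $\ve$, so that $\ve^3\nabla F=O(\ve^2)$. Equations \eqref{kirchhoff} say that $E\dot z_\pm=\pm\frac i2\ve^3\nabla_{z_\pm}K$. Differentiating \eqref{energy}, we obtain
\begin{equation}\label{motion}
E\dot z_\pm=-i\,a^{3/2}u\pm\frac b{h_\pm}\,T_\pm+O(\ve^2).
\end{equation}
Take the scalar product with $\nabla r=2iT$. The second term, which is tangent to the level curves of $r$, drops out:
\begin{equation}\label{rdot}
E\dot r_\pm=-2a^{3/2}\,T_\pm\cdot u+O(\ve^2).
\end{equation}
Subtract these two equations, divide by $2\ve$, and use $|T_+-T_-|\le C|z_+-z_-|=C\ve a^{-1/2}$. The result is the key estimate
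\begin{equation}\label{mdot}
|\dot m|\le C(a+\ve).
\end{equation}
We also record two relations without time derivatives. The first is Taylor's formula for $r$, and the second comes from $h_+h_-=1/b$:
\begin{align}
m\sqrt a&=N_+\cdot u+O(|z_+-z_-|),\label{taylor}\\
h_\pm&=\sqrt{m^2+1/b}\pm m.\label{heights}
\end{align}

The initial value of $m$ is bounded: use \eqref{taylor} in case (F), while $m(0)\to p$ in case (S). By \eqref{mdot}, on any bounded time interval $m$ is bounded and Lipschitz, uniformly in $\ve$. Then \eqref{heights} bounds $h_\pm$ away from zero, and \eqref{motion} bounds the velocities. These bounds and $a\le2$ also show that the solution exists for all time.

By the Arzel\`a--Ascoli theorem, every sequence $\ve\to0$ has a subsequence along which $(z_+,z_-,m)$ converges locally uniformly to a continuous limit $(Z_+,Z_-,M)$. It suffices to show that each such limit is the motion named in the theorem, with (F) and (S) holding along the subsequence.

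\medskip
\noindent\textbf{Step 2} (away from contacts).
If $Z_+\ne Z_-$ at some time, then $a\to0$ and $b\to1$ at that time. So $h_\pm$ stay bounded by \eqref{heights}, and both points lie on $\gamma$. Therefore every time is of one of three types:
\[
Z_+=Z_-\in D\ \ \text{(flight)},\qquad Z_\pm\in\gamma,\ Z_+\ne Z_-\ \ \text{(slide)},\qquad Z_+=Z_-\in\gamma\ \ \text{(contact)}.
\]
The flight times form an open set, and so do the slide times. Hence the type can change only at a contact.

On a compact interval of flight times, $1/h_\pm=O(\ve)$, so $b=O(\ve^2)$ and $a\to1$. By \eqref{motion}, $\dot z_+-\dot z_-=O(\ve^2)$. Thus $(z_+-z_-)/\ve$, whose length tends to $1$, changes only by $O(\ve)$. By \eqref{motion} again, $Z_+=Z_-$ moves with a constant unit velocity $v$, and $(z_+-z_-)/\ve\to iv$. Finally \eqref{taylor} gives
\begin{equation}\label{Mflight}
M=N(Z_+)\cdot iv=T(Z_+)\cdot v .
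\end{equation}

On a compact interval of slide times, $a=O(\ve^2)$ and $b\to1$. By \eqref{mdot}, $M$ is a constant $p$. By \eqref{heights}, $h_\pm\to1/v_\pm(p)$, which is (S). By \eqref{motion}, $\dot Z_\pm=\pm v_\pm(p)T(Z_\pm)$.

So between contacts the limit consists of flights and slides in the sense of Definition \ref{def:motion}.

\medskip
\noindent\textbf{Step 3} (at a contact).
The nature of the two adjacent pieces is decided by the value of $M$.

\begin{lemma}\label{lem:contact}
Let $t_0$ be a contact time and $p=M(t_0)$. If $|p|>1$, there is a slide on each side of $t_0$. If $|p|<1$, there is a slide on one side and a flight on the other.
\end{lemma}

\begin{proof}
Let $T_0,N_0$ be the unit tangent and normal at the point of contact, and let $I$ be an interval around $t_0$. We write $o(1)$ for terms that can be made arbitrarily small, uniformly on $I$, by taking first $I$ and then $\ve$ small. Thus $T_\pm=T_0+o(1)$, and \eqref{taylor} becomes
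\begin{equation}\label{cone}
N_0\cdot u=p\sqrt a+o(1).
\end{equation}
Put $\sigma=T_0\cdot(z_+-z_-)$ and $\Sigma=\lim\sigma=T_0\cdot(Z_+-Z_-)$. The first term of \eqref{motion} cancels in $\dot\sigma$. Since $T_0\cdot T_\pm\ge\frac12$ and $1/h_++1/h_-\ge2\sqrt b$, equations \eqref{motion} and \eqref{rdot} give
\begin{equation}\label{monotone}
E\dot\sigma\ge b^{3/2}-o(1),\qquad E\dot r_+=-2a^{3/2}\,T_0\cdot u+o(1).
\end{equation}

Suppose $|p|>1$. Then \eqref{cone} forces $a\le p^{-2}+o(1)$, so $b\ge1-p^{-2}-o(1)$. Hence $\dot\sigma$ is bounded below by a positive constant, and $\Sigma$ vanishes in $I$ only at $t_0$. All other times in $I$ are slide times.

Suppose $|p|<1$. Since $a\le1+o(1)$, relation \eqref{cone} gives $|T_0\cdot u|\ge\frac12\sqrt{1-p^2}$. So $T_0\cdot u$, and with it $\sigma$, has a constant sign $\eta$ on $I$. Passing to a further subsequence, we may take $\eta$ independent of $\ve$. By \eqref{monotone},
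\[
E\,\frac d{dt}\big(\sigma-\eta\,r_+\big)\ \ge\ b^{3/2}+\sqrt{1-p^2}\;a^{3/2}-o(1),
\]
and the right side is bounded below by a positive constant, because $a+b\to1$. The limit of $\sigma-\eta r_+$ is $\eta\,(|\Sigma|-r(Z_+))$. This function is therefore strictly increasing on $I$, and it vanishes at $t_0$. On one side of $t_0$ we thus have $|\Sigma|>r(Z_+)\ge0$, which means a slide. On the other we have $r(Z_+)>|\Sigma|\ge0$, which means a flight.
\end{proof}

\noindent\textbf{Step 4} (the rules).
By Step 2 and the initial conditions, the limit agrees with the vortex billiard motion up to the first contact. Suppose that they agree up to a non-grazing contact. The function $M$ is continuous. It equals the parameter during a slide, and it is given by \eqref{Mflight} during a flight. So its value at the contact is the number $p$ of Definition \ref{def:motion}. Now apply Lemma \ref{lem:contact}.

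If a flight has ended, then $|p|<1$ and a slide follows, whose parameter is $M=p$. If a slide with $|p|>1$ has ended, another slide with parameter $p$ follows. If a slide with $|p|<1$ has ended, a flight follows. Its unit velocity $v$ satisfies $T\cdot v=p$ by \eqref{Mflight}, and $N\cdot v\ge0$ because the flight enters $D$. Hence $v=pT+\sqrt{1-p^2}\,N$.

These are the three rules of Definition \ref{def:motion}. Induction over the finitely many contacts in $[0,t_1]$ proves Theorem \ref{thm:main}.\qed

\section{The silver ratio}\label{sect:silver}

\subsection{Merging and passing}
Let $\chi=1+\sqrt2$ be the silver ratio. The splitting speeds $v_\pm(p)$ tend to $\chi^{\mp1}$ as $p\to1$. The same number governs fusion.

\begin{cor}\label{cor:silver}
Let vortices with circulations $\pm\ve\Gamma$, $\Gamma>0$, approach each other along $\gamma$, starting near two distinct boundary points at distances $\ve y_\pm$ from the wall. In the limit $\ve\to0$ they merge if $\chi^{-2}<y_+/y_-<\chi^2$, and pass each other if $y_+/y_-\notin[\chi^{-2},\chi^2]$. The merged dipole has width asymptotic to $2\ve\sqrt{y_+y_-}$ and speed $\Gamma/(4\pi\sqrt{y_+y_-})$. The cosine of its angle with $T$ is
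\[
p=\frac{y_+-y_-}{2\sqrt{y_+y_-}} .
\]
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:main} with $2\ve\sqrt{y_+y_-}$ in place of $\ve$, and multiply all velocities by $\Gamma/(4\pi\sqrt{y_+y_-})$. Condition (S) holds with the stated $p$. The ratio $y_+/y_-=(\sqrt{1+p^2}+p)^2$ increases with $p$ and equals $\chi^{\pm2}$ at $p=\pm1$.
\end{proof}

Theorem \ref{thm:main} and Corollary \ref{cor:silver} contain the splitting, fission and fusion statements \cite[Propositions 4.1, 4.4 and 4.5]{DGK}, for curved walls as well as flat ones. The only exception is the threshold $y_+/y_-=\chi^{\pm2}$, to which we now turn.

\subsection{The threshold in the half-plane}
In the half-plane the error terms in Step 1 vanish, and $m$ is conserved. No limit is then needed. Given a solution, choose $\ve=K^{-1/2}$, so that $E=1$, and choose the unit of time so that $\Gamma=2\pi\ve$. Write $(z_+-z_-)/\ve=x+im$ and $h=(h_++h_-)/2$. The relation $a+b=1$ and equation \eqref{motion} become
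\begin{equation}\label{hyperbola}
(x^2+m^2-1)(h^2-m^2-1)=1,\qquad \ve\dot x=2b^2h\ge2h^{-3},
\end{equation}
where both factors on the left are positive.

\begin{prop}\label{prop:threshold}
Suppose that the vortices approach each other along the wall from infinity, that is, $x\to-\infty$ as $t\to-\infty$. Normalize their limiting heights to be $\frac12$ and $\frac12+\mu$ with $\mu\ge0$. If $\mu>\chi$, they pass each other and stay at a bounded distance from the wall. If $\mu\le\chi$, they never pass, and they leave the wall together as a dipole. For $\mu<\chi$ they do so along a slanted or vertical asymptote.
\end{prop}

\begin{proof}
By \eqref{heights} the ratio of the limiting heights is $1+2\mu=(\sqrt{1+m^2}+|m|)^2$. Since $\chi^2=1+2\chi$, the sign of $\mu-\chi$ is that of $|m|-1$.

If $|m|>1$, then $h$ is bounded by \eqref{hyperbola}, and so $x\to+\infty$. If $|m|\le1$, then $x<-\sqrt{1-m^2}$ forever. As $x$ increases, so does $h$. Since $x$ is bounded above, the inequality in \eqref{hyperbola} forces $h\to\infty$, and hence $x\to-\sqrt{1-m^2}$. By \eqref{motion} both velocities tend to $m+i\sqrt{1-m^2}$. For $|m|<1$ it follows that $h$ grows linearly. The velocities then differ from their limit by $O(b)=O(t^{-2})$, which gives the asymptote.
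\end{proof}

\begin{remark}
This is \cite[Theorem 4.7]{DGK}, except that the case $\mu=\chi$ is counted there as passing. The threshold is also counted as passing in \cite[Proposition 4.5]{DGK}, where the vortices start a finite distance apart. That case has to be excluded too. Indeed, with the scaling used in the proof of Corollary \ref{cor:silver}, one has $|m|=1$ and $a+b=1+a(0)$. If the vortices are ever on a common vertical, then $a=1$ and $b=a(0)$ at that moment, so $r_+r_-=|z_+(0)-z_-(0)|^2$. They are then at a distance of order one from the wall. Since their speeds are uniformly bounded, they cannot converge to a motion in which they pass each other along it.
\end{remark}

We close with some questions that the argument leaves open.
\begin{itemize}
\item Compactness gives no rate. Is the error in Theorem \ref{thm:main} of order $\ve$? Do the return maps converge together with their derivatives?
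\item Which limits can occur after a grazing contact with a curved wall?
\item Does the method justify the limit law of \cite{FW} in multiply connected domains, or the exchange rules for several dipoles described in \cite{DGK}?
\end{itemize}

\begin{thebibliography}{99}

\bibitem{Bialy}
{\sc Bialy, M., Fierobe, C., Glutsyuk, A., Levi, M., Plakhov, A., and Tabachnikov, S.}
Open problems on billiards and geometric optics.
{\em arXiv:2110.10750} (2021).

\bibitem{BK}
{\sc Boatto, S., and Koiller, J.}
Vortices on closed surfaces.
{\em Fields Institute Communications 73} (2015), 185--237; arXiv:0802.4313.

\bibitem{DGK}
{\sc Drivas, T.~D., Glukhovskiy, D., and Khesin, B.}
Pensive billiards, point vortices, and the silver ratio.
{\em arXiv:2408.03279} (2024).

\bibitem{FW}
{\sc F\'ejoz, J., and Wang, Q.}
On the dynamics of two vortices in a domain.
{\em arXiv:2611.37638} (2026).

\bibitem{FG}
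{\sc Flucher, M., and Gustafsson, B.}
Vortex motion in two-dimensional hydromechanics.
{\em Preprint TRITA-MAT-1997-MA-02} (1997).

\bibitem{Gus}
{\sc Gustafsson, B.}
On the motion of a vortex in two-dimensional flow of an ideal fluid in simply and multiply connected domains.
{\em Preprint TRITA-MAT-1979-7} (1979); arXiv:2405.19215.

\bibitem{KW}
{\sc Khesin, B., and Wang, H.}
The golden ratio and hydrodynamics.
{\em The Mathematical Intelligencer 44}, 1 (2021), 22--27.

\bibitem{Lin}
{\sc Lin, C.~C.}
On the motion of vortices in two dimensions. I, II.
{\em Proceedings of the National Academy of Sciences USA 27} (1941), 570--577.

\bibitem{Love}
{\sc Love, A.~E.~H.}
On the motion of paired vortices with a common axis.
{\em Proceedings of the London Mathematical Society} (1) {\em 25} (1893), 185--194.

\bibitem{Pom}
{\sc Pommerenke, Ch.}
{\em Boundary Behaviour of Conformal Maps}.
Springer, 1992.

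\bibitem{Tab}
{\sc Tabachnikov, S.}
{\em Geometry and Billiards}.
American Mathematical Society, 2005.

\bibitem{Yang}
{\sc Yang, C.}
Vortex motion of the Euler and lake equations.
{\em Journal of Nonlinear Science 31}, 3 (2021); arXiv:2009.12004.

\end{thebibliography}

\end{document}
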